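\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\Large\bf Junctions beyond the thin wall approximation:\\[2mm]
Exact multi-bubble saddle points in field landscapes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We construct non-spherical solutions of the Euclidean field equations in landscapes of nearly degenerate vacua and count their negative modes exactly. For any three vacua whose tensions obey strict triangle inequalities, the double bubble found in the thin wall approximation is the limit of smooth $O(3)$-symmetric solutions. These have exactly two negative modes among all fluctuations of the fields. Nothing is assumed about the field profile in the junction or about its tension. In landscapes with more vacua and equal tensions, every choice of $k\le4$ lower vacua gives a solution with symmetry group $O(5-k)$ and exactly $k$ negative modes. Recent proofs of the multi-bubble conjecture extend this to $k=5$, where the solution has no symmetry at all.
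\end{abstract}

\section{Introduction}

Since the work of Coleman and Callan \cite{Coleman,CC}, the decay of a false vacuum has been computed from solutions of
\begin{equation}
\Delta\phi=\nabla V(\phi) \label{eom}
\end{equation}
that approach that vacuum at Euclidean infinity. The role of a solution depends on the number of negative eigenvalues of $-\Delta+V''(\phi)$. A tunneling instanton has exactly one \cite{negeig}. The solution of least action is spherical, for one field \cite{CGM} and for several \cite{Blum}.

Balasubramanian, Czech, Larjo and Levi \cite{BCLL} showed that with three vacua the thin wall action has a further saddle point, made of two bubbles that meet on a junction. They found that it has two or more negative modes. Their count is made within a four-parameter family of spherical caps, and they assume that a suitable field configuration exists in the junction. This saddle point, now called a barnacle, was later interpreted as the decay of a bubble wall \cite{Czech} and coupled to gravity \cite{Scargill}, again with thin walls.

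Non-spherical exact solutions are known for a single field \cite{BW,Mederski}. Those recently computed numerically in \cite{Avraham} have 11 to 19 negative modes along their main branch. For a single field, a non-spherical solution with a turning slice must have at least three \cite{CDX}. With two decoupled fields one can trivially superpose two bounces with different centers. To our knowledge, it has not been shown that the barnacle corresponds to a solution of (\ref{eom}), nor has the number of negative modes of such a solution been determined.

This paper settles both questions for nearly degenerate vacua. The barnacle is an exact solution, and it has exactly two negative modes. The same construction gives clusters of $k$ bubbles with exactly $k$ negative modes. We first maximize the action over a $k$-parameter family of deformations of space, and then minimize over the fields. For $k=1$ this is essentially the scaling argument of \cite{CGM}. It adapts to saddle points the construction of local minima by Kohn and Sternberg \cite{KS}, in the spirit of White's minimax property \cite{White}. Other constructions of unstable critical points near a sharp interface are given in \cite{PR,JS,DP}; they do not treat junctions. Sec.~\ref{calc} contains the theorem and its proof. Sec.~\ref{disc} discusses its consequences and limitations.

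\section{Bubble clusters in multidimensional field spaces}
\label{calc}

We consider fields $\phi:\R^d\to\R^n$ with $d\ge3$ and action $S=\int(\frac12|\nabla\phi|^2+V(\phi))$. Vacuum decay corresponds to $d=4$ and thermal nucleation to $d=3$.

Let $W\geq0$ be a smooth potential that vanishes exactly at $a_0,\dots,a_N$ and has a positive definite Hessian there. Assume $z\cdot\nabla W(z)>0$ for $|z|\ge R$. The wall tensions are
\begin{equation}
\sigma_{ij}=\inf\int_{a_i}^{a_j}\sqrt{2W}\,dl ,
\end{equation}
where the infimum runs over paths in field space. Let $V_\delta$ be any family or sequence of smooth potentials that converges to $W$ in $C^2(\{|z|\le R\})$ as $\delta\to0^+$. It has nondegenerate minima $a_i^\delta\to a_i$. We require
\begin{equation}
V_\delta(a_0^\delta)=0,\qquad V_\delta(a_i^\delta)=-\delta\,\epsilon_i^\delta,\qquad \epsilon_i^\delta\to\epsilon_i ,
\end{equation}
so that $\epsilon_0=0$. An example is $W$ plus $\delta$ times a linear tilt, up to a constant, as in \cite{BCLL}.

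The false vacuum is $a_0$. Choose $k$ lower vacua, labeled so that $\epsilon_1,\dots,\epsilon_k>0$, with $1\le k\le d+1$. We call any remaining vacua spectators. We need three conditions on the tensions.
\begin{itemize}
\item[(T1)] There are affinely independent $v_0=0,v_1,\dots,v_k\in\R^k$ with $|v_i-v_j|=\sigma_{ij}$.
\item[(T2)] The cluster $\bE=(E_0,\dots,E_k)$ of eq.~(\ref{cells}) below is, up to isometries, the unique minimizer of tension-weighted area among partitions into $k+1$ sets with the same volumes.
\item[(T3)] There are $\theta_0,\dots,\theta_k\ge0$ with sum one such that $\sum_l\theta_l\sigma_{il}<\sigma_{ij}$ for all $i\le k<j$.
\end{itemize}
These conditions hold in the following cases.

\emph{Three vacua.} For $N=k=2$, (T3) is empty and (T1) is the set of strict triangle inequalities. Then (T2) is Lawlor's theorem that the standard weighted double bubble is the unique minimizer, for all weights, volumes and dimensions \cite[Theorem~8.1]{Lawlor}. That theorem is phrased for piecewise smooth competitors, and the same paper shows that minimizers exist and are piecewise smooth.

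\emph{Equal tensions, any $N$.} Here (T1) is clear, and (T3) holds with $\theta_l=1/(k+1)$. Milman and Neeman proved that the standard $k$-bubble is the unique minimizer for $k\le\min(4,d)$ \cite{MN}, which is (T2). The recent preprints \cite{Sull} and \cite[Corollary~6.1]{LG} prove the same for all $k\le d+1$. We rely on them only for $k>\min(4,d)$.

Write $x=(x_\parallel,x_\perp)\in\R^{k-1}\times\R^{d-k+1}$, and let $G=O(d-k+1)$ act on $x_\perp$. For $k=d+1$ this group is trivial. Let $\cS_*$ be the thin wall action of $\bE$.

\begin{theorem}
Assume (T1)--(T3). For all sufficiently small $\delta$, eq.~(\ref{eom}) with $V=V_\delta$ has a smooth solution $\phi_\delta$ that approaches $a_0^\delta$ exponentially and has the following properties.
\begin{itemize}
\item[(a)] The isometries of $\R^d$ that preserve $\phi_\delta$ are exactly those in $G$.
\item[(b)] As $\delta\to0$,
\[
\sum_{i=0}^k\int_{E_i}|\phi_\delta(x/\delta)-a_i^\delta|^2\,dx\to0,\qquad \delta^{d-1}S[\phi_\delta]\to\cS_* .
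\]
\item[(c)] The operator $-\Delta+V_\delta''(\phi_\delta)$ on $L^2(\R^d;\R^n)$ has exactly $k$ negative eigenvalues, counted with multiplicity. Their eigenfunctions are $G$-invariant. The zero modes orthogonal to all $G$-invariant functions form a space of dimension $k(d-k+1)$, and all of them come from Euclidean motions.
\end{itemize}
Moreover, any family of solutions with $|\phi_\delta|\le R$ that satisfies (b), symmetric or not, has at least $k$ negative modes for small $\delta$.
\end{theorem}

Below, $c$ and $C$ denote positive constants that do not depend on $\delta$ or on the small parameter $\eta$.

\subsection{Thin wall configurations}

A thin wall configuration is a partition $\bF=(F_0,\dots,F_N)$ of $\R^d$ into sets of finite perimeter, with $|F_i|<\infty$ for $i\ge1$. Let $\Sigma_{ij}$ be the common reduced boundary of $F_i$ and $F_j$, with unit normal $\nu=\nu_{ij}$ pointing out of $F_i$. Put
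\begin{equation}
P(\bF)=\sum_{i<j}\sigma_{ij}|\Sigma_{ij}|,\qquad \cS(\bF)=P(\bF)-\sum_{i\ge1}\epsilon_i|F_i| ,
\end{equation}
and $\dist(\bF,\bF')=\sum_{i\ge1}|F_i\triangle F_i'|$.

Set $p_i=\epsilon_i/(d-1)$ for $0\le i\le k$. There is a unique $\xi\in\R^k$ with $v_i\cdot\xi=p_i$. Let $r=1/|\xi|$ and rotate $\xi$ onto the last axis, so that $v_i=(b_i,rp_i)$ with $b_i\in\R^{k-1}$. Define
\begin{equation}
Y_i(x)=p_i(|x|^2-r^2)-2b_i\cdot x_\parallel,\qquad E_i=\{Y_i<Y_j\text{ for all } j\le k,\ j\neq i\}. \label{cells}
\end{equation}
The spectator cells are empty. The cells are $G$-invariant, and they are bounded for $i\ge1$.

We have $Y_i=v_i\cdot Y$ with $Y=(-2x_\parallel,(|x|^2-r^2)/r)$. Up to a positive factor, $Y$ consists of $k$ coordinates of the inverse stereographic image of $x$ in $S^d$. Thus $\bE$ is the stereographic image of the partition of $S^d$ by the normal cones of the simplex $v_0\cdots v_k$, and every pair of cells shares a wall. For equal tensions this is the standard bubble of \cite{MN}.

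A direct computation gives $|\nabla(\zeta\cdot Y)|=2|\zeta|$ wherever $\zeta\cdot Y=0$, for every $\zeta\in\R^k$. Hence the walls meet transversally. They are pieces of spheres or planes, with normals and principal curvatures
\begin{equation}
\sigma_{ij}\nu_{ij}=(p_i-p_j)x-(b_i-b_j),\qquad \sigma_{ij}\kappa_{ij}=p_i-p_j . \label{normals}
\end{equation}
The first relation gives the balance of tensions at every triple junction, and the second gives the balance of pressures. So $\bE$ is a stationary point of $\cS$, and we set $\cS_*=\cS(\bE)$. For $k=2$ the cluster consists of three caps meeting on a sphere of radius $r$. It is the standard weighted double bubble of \cite{Lawlor}, and for $d=4$ it is the saddle point of \cite{BCLL}, with $r=r_*$.

\paragraph{Negative directions:} Conformal vector fields are natural variations of such clusters \cite{MN,MN2}. To each affine function $\psi=\lambda+2\beta\cdot x$ with $\beta\in\R^{k-1}$ we associate
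\[
X_\psi=\lambda x+2(\beta\cdot x)x-|x|^2\beta,\qquad q_i=\lambda p_i+2\beta\cdot b_i .
\]
The symmetric part of $DX_\psi$ is $\psi$ times the identity. We have $q_0=0$, and by (T1) the map $\psi\mapsto(q_1,\dots,q_k)$ is an isomorphism.

The flow of $X_\psi$ preserves spheres and angles. Denoting its derivative at time zero by a dot, we get from (\ref{normals})
\begin{equation}
\dot\kappa_{ij}=-(\kappa_{ij}\psi-\partial_\nu\psi)=-\frac{q_i-q_j}{\sigma_{ij}} .
\end{equation}
The function $\Omega=|x|^2+r^2$ satisfies $\Delta\Omega=2d$, and $\partial_\nu\Omega=\kappa_{ij}\Omega$ on $\Sigma_{ij}$. Green's identity then gives the rate of change of the volume of $E_i$, for $i\ge1$:
\begin{equation}
\dot{\mathcal V}_i=d\int_{E_i}\psi=\frac12\int_{E_i}(\psi\Delta\Omega-\Omega\Delta\psi)=\frac12\sum_{j\ne i}\frac{q_i-q_j}{\sigma_{ij}}\int_{\Sigma_{ij}}\Omega . \label{vol}
\end{equation}
The junctions stay balanced along the flow. The derivative of $\cS$ at any time is therefore
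\[
\sum_{i<j}\int_{\Sigma_{ij}}\big[(d-1)\sigma_{ij}\kappa_{ij}-\epsilon_i+\epsilon_j\big]X_\psi\cdot\nu .
\]
The bracket vanishes at time zero, so
\begin{equation}
\ddot\cS=-(d-1)\sum_{i\ge1} q_i\dot{\mathcal V}_i=-\frac{d-1}{2}\sum_{i<j}\frac{(q_i-q_j)^2}{\sigma_{ij}}\int_{\Sigma_{ij}}\Omega\;<\;0\qquad(\psi\ne0). \label{hess}
\end{equation}
In particular, $\psi\mapsto(\dot{\mathcal V}_1,\dots,\dot{\mathcal V}_k)$ is an isomorphism. Let $c_i\in\R^{k-1}$ be the centroid of $E_i$. Since $\dot{\mathcal V}_i=d\,|E_i|\psi(c_i)$, the points $c_1,\dots,c_k$ are affinely independent.

When a wall of finite thickness is deformed, it also gets squeezed, and this costs action \cite{Le}. We modify $X_\psi$ off the walls to make this cost small. Let $\chi$ be a radial cutoff equal to one near the bounded cells. Let $0\le\chi_{ij}\le1$ be smooth and $G$-invariant, with compact support that avoids the closures of all walls other than $\Sigma_{ij}$. Put
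\[
\tilde X_\psi=\chi X_\psi-\psi\sum_{i<j}\chi_{ij}\frac{(Y_i-Y_j)\nabla(Y_i-Y_j)}{4\sigma_{ij}^2}.
\]
On $\Sigma_{ij}$ we have $\tilde X_\psi=X_\psi$ and $\nu\cdot D\tilde X_\psi\,\nu=(1-\chi_{ij})\psi$.

Choose a basis $\psi_1,\dots,\psi_k$ of the affine functions and write $X_a=\tilde X_{\psi_a}$. For small $t\in\R^k$ define the $G$-equivariant diffeomorphisms
\[
\Phi_t(x)=x+\sum_at_aX_a(x),\qquad J_t=\det D\Phi_t .
\]
The function that will describe deformed thick walls is
\begin{equation}
\cA_0(t)=\sum_{i<j}\sigma_{ij}\int_{\Sigma_{ij}}\frac{1+|D\Phi_t^{-T}\nu|^2}{2}\,J_t-\sum_{i}\epsilon_i\int_{E_i}J_t . \label{A0}
\end{equation}
The area element of a deformed wall is $|D\Phi_t^{-T}\nu|J_t$. Using $\frac12(1+s^2)=s+\frac12(s-1)^2$, we find
\[
\cA_0(t)=\cS(\Phi_t\bE)+\frac12\sum_{i<j}\sigma_{ij}\int_{\Sigma_{ij}}(1-\chi_{ij})^2\Big(\sum_at_a\psi_a\Big)^2+O(|t|^3).
\]
Because $\bE$ is stationary, the Hessian of the first term at $t=0$ is (\ref{hess}), whatever $\chi_{ij}$ is. We take $\chi_{ij}=1$ on all but a small part of $\Sigma_{ij}$, so that the Hessian of $\cA_0$ at $t=0$ is negative definite. We then fix $\tau>0$ such that it stays negative definite for $|t|\le\tau$. On this ball the maximum of $\cA_0$ is $\cA_0(0)=\cS_*$. We also fix $\rho_0$ such that the open ball $B_{\rho_0}$ contains the supports of $\chi$ and of all the $X_a$.

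\paragraph{Collective coordinates:} Let $\mathcal K$ be the span of the $X_a$ and of the Killing fields of $\R^{k-1}$, extended trivially along $x_\perp$. Consider the moments $\int_{F_i}\chi$ and $\int_{F_i}\chi\,x_\parallel$ for $1\le i\le k$. Their derivative at $\bE$ along $Z\in\mathcal K$ vanishes only if $Z=0$. Indeed, constancy of the volumes forces $Z$ to be a Killing field, and a Killing field of $\R^{k-1}$ that vanishes at all the $c_i$ is zero.

We can therefore choose $\dim\mathcal K$ affine combinations of the moments, collected in a vector $\cM(\bF)$, with two properties. First, $\cM(\bE)=0$. Second, the derivative of $\cM$ at $\bE$ is an isomorphism $\mathcal K\to\R^{\dim\mathcal K}$.

\begin{lemma}\label{rigid}
If $\eta>0$ is small enough, then $\bF=\bE$ is the only $G$-invariant partition with $\dist(\bF,\bE)\le\eta$ and
\begin{equation}
\max_{|t|\le\tau}\cS(\Phi_t\bF)+|\cM(\bF)|^2\le\cS_* . \label{rigideq}
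\end{equation}
\end{lemma}

\begin{proof}
The changes of the $k$ volumes of $\Phi_t\bF$, as functions of $t$, differ from those of $\Phi_t\bE$ by $O(\eta)$ in $C^2$. The latter have an invertible differential at $t=0$. By the inverse function theorem, any partition within $O(\eta)$ of $\bE$ can be given the volumes $|E_1|,\dots,|E_k|$ by some $\Phi_t$, with $|t|$ at most $C$ times the volume error. Let $\bF'=\Phi_t\bF$ be the result of this adjustment, and let $\mu\le C\eta$ be the total volume of its spectator cells. By (\ref{rigideq}), $P(\bF')\le P(\bE)+C\mu$.

We remove the spectators by a merging argument familiar from the theory of immiscible fluids \cite{Leonardi}. Assign their union to the vacuum $l\le k$ with probability $\theta_l$. A wall of tension $\sigma_{ij}$ with $i\le k<j$ acquires the mean tension $\sum_l\theta_l\sigma_{il}$, and walls between spectators disappear. By (T3) and the isoperimetric inequality, some choice of $l$ lowers $P$ by at least $c\mu^{(d-1)/d}$. Adjusting the volumes again multiplies $P$ by at most $1+C\mu$. Now (T2) gives
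\[
P(\bE)\le P(\bE)+C\mu-c\mu^{(d-1)/d},
\]
so $\mu=0$ when $\eta$ is small.

Thus $P(\bF')\le P(\bE)$, and (T2) gives $\bF'=g\bE$ for an isometry $g$. Then $\cS(\bF')=\cS_*$, so (\ref{rigideq}) forces $\cM(\bF)=0$. The centroids $gc_i$ lie in $\R^{k-1}$ by $G$-invariance, and they are within $O(\eta)$ of the $c_i$. After composing $g$ with an element of $G$, we may therefore take it to be an isometry of $\R^{k-1}$ close to the identity. The map $(t,g)\mapsto\cM(\Phi_t^{-1}g\bE)$ has an invertible differential at $(0,\mathrm{id})$, so this is its only nearby zero. Hence $\bF=\bE$.
\end{proof}

\subsection{The action}

We now turn to the fields. Let $0\le h_i\le1$, for $0\le i\le N$, be smooth functions on field space with disjoint supports inside $\{|z|<R\}$ and with $h_i=1$ near $a_i$. Put $h=\sum_{i\ge1}h_i$ and
\[
W_\delta=V_\delta+\delta\sum_{i\ge1}\epsilon_i^\delta h_i .
\]
Then $W_\delta\to W$ in $C^2$, and $W_\delta$ vanishes together with its gradient at each $a_i^\delta$. The diffeomorphism $\Theta_\delta(z)=z+\sum_{i\ge0}h_i(z)(a_i^\delta-a_i)$ tends to the identity in $C^1$. Taylor's formula at the vacua gives
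\begin{equation}
W_\delta\circ\Theta_\delta=(1+o(1))\,W\quad\text{uniformly on }|z|\le R . \label{theta}
\end{equation}
For $\phi(x)=u(\delta x)$, the rescaled action $I_\delta[u]=\delta^{d-1}S[\phi]$ is
\begin{equation}
I_\delta[u]=\int\Big(\cL_\delta(u)-\sum_{i\ge1}\epsilon_i^\delta h_i(u)\Big),\qquad \cL_\delta(u)=\frac\delta2|\nabla u|^2+\frac{W_\delta(u)}{\delta}.
\end{equation}
We work with fields such that $u-a_0^\delta\in H^1$ and $|u|\le R$. For these we define
\[
D(u)=\sum_{i=1}^N\int|h_i(u)-1_{E_i}|,\qquad \cA_\delta(u,t)=I_\delta[u\circ\Phi_t^{-1}] .
\]
We define $\cM(u)$ by replacing $1_{F_i}$ with $h_i(u)$ in the moments.

\paragraph{The far region:} The action density is not positive, so we must check that nothing is gained at large distances. Suppose that $D(u)\le\eta$, and let $O=\{|x|>\rho\}$ with $\rho\ge\rho_0$.

Where $0<h<1$ we have $W_\delta\ge c$. Hence $|\nabla h(u)|\le C\cL_\delta(u)$, and the part of $O$ where $0<h(u)<1$ has volume at most $C\delta\int_O\cL_\delta$. Integration along rays gives $\int_{\partial O}h(u)\le\int_O|\nabla h(u)|$. The Sobolev inequality for $1_Oh(u)$ then shows that the volume $\mu$ of $O\cap\{h(u)=1\}$ obeys $\mu^{(d-1)/d}\le C\int_O\cL_\delta$. Since $\mu\le\eta$, we obtain
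\begin{equation}
\int_Oh(u)\le C(\eta^{1/d}+\delta)\int_O\cL_\delta(u). \label{tailmass}
\end{equation}
We fix $\eta$ so small that Lemma~\ref{rigid} holds and that, for small $\delta$, (\ref{tailmass}) implies
\begin{equation}
I_\delta[u;O]\ge\frac12\int_O\cL_\delta(u)\ge0 . \label{tail}
\end{equation}
Here $I_\delta[u;O]$ is the contribution of $O$ to the action. The same bound holds for $u\circ\Phi_t^{-1}$, which equals $u$ on $O$.

\paragraph{Walls:} We recall the lower bound of Modica and Baldo \cite{Modica,Baldo}. Let $\Lambda_i(z)$ be the distance from $a_i$ to $z$ in the metric $\sqrt{2W}\,dl$. By (\ref{theta}), for every unit vector $e$ and every $\alpha>0$,
\begin{equation}
|\partial_e\Lambda_i(\Theta_\delta^{-1}u)|\le(1+o(1))\Big(\frac{\alpha\delta}{2}|\partial_eu|^2+\frac{W_\delta(u)}{\alpha\delta}\Big). \label{MM}
\end{equation}
The same holds with $\partial_e$ replaced by $\nabla$.

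Suppose that $\int\cL_\delta(u_\delta)$ is bounded. Then the functions $\Lambda_i(\Theta_\delta^{-1}u_\delta)$ are locally bounded in $BV$, and $\int W_\delta(u_\delta)\to0$. Along a subsequence, $u_\delta$ therefore converges locally in $L^1$ to $\sum_ia_i1_{F_i}$ for some partition $\bF$. The limit of $\Lambda_i$ jumps by $\sigma_{ij}$ across $\Sigma_{ij}$, and the walls are disjoint. Thus for every open set $O$,
\begin{equation}
\liminf\int_O\cL_\delta(u_\delta)\ge\sum_{i<j}\sigma_{ij}|\Sigma_{ij}\cap O| . \label{liminf}
\end{equation}

\begin{lemma}\label{profile}
If $D(u_\delta)\to0$ and $\int\cL_\delta(u_\delta)\to P(\bE)$, then $\cA_\delta(u_\delta,\cdot)\to\cA_0$ in $C^2(\{|t|\le\tau\})$.
\end{lemma}

\begin{proof}
Let $T$ and $\omega$ be subsequential limits of the measures $\delta\,\partial_\alpha u_\delta\cdot\partial_\beta u_\delta\,dx$ and $\delta^{-1}W_\delta(u_\delta)\,dx$. The matrix $T$ is positive semidefinite. By (\ref{liminf}), $\frac12\tr T+\omega$ dominates the tension-weighted area measure of the walls of $\bE$. Its mass is at most $P(\bE)$, so the two measures are equal.

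Identify $T$ and $\omega$ with their densities relative to this measure. Applying (\ref{MM}) to countably many $e$ and $\alpha$, and using continuity, we get almost everywhere
\[
\tfrac12\tr T+\omega=1,\qquad \tfrac\alpha2\,e\cdot Te+\omega/\alpha\ge|\nu\cdot e|\quad\text{for all }e,\alpha .
\]
Taking $e=\nu$ and $\alpha=1$ shows that $T$ is a multiple of $\nu\otimes\nu$, and that $\alpha=1$ minimizes the left side of the inequality. Hence $T=\nu\otimes\nu$ and $\omega=\frac12$.

A change of variables gives
\begin{equation}
\cA_\delta(u,t)=\int\Big(\frac\delta2|\nabla u\,D\Phi_t^{-1}|^2+\frac{W_\delta(u)}\delta-\sum_i\epsilon_i^\delta h_i(u)\Big)J_t . \label{Adelta}
\end{equation}
The parameter $t$ enters only through smooth coefficients, which are constant outside $B_{\rho_0}$. So (\ref{Adelta}) converges to (\ref{A0}) together with all its $t$-derivatives.
\end{proof}

\paragraph{Junctions:} We need one $G$-invariant family that satisfies the hypotheses of Lemma~\ref{profile}. A crude interpolation across the junctions is enough.

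Fix $\eta'>0$. Take nearly minimal paths between the vacua, and parameterize them with speed $\sqrt{2W+\eta''}$ for a small $\eta''>0$. This gives $L<\infty$ and Lipschitz paths $\gamma_{ij}:[-L,L]\to\{|z|\le R\}$ from $a_i$ to $a_j$, with $\gamma_{ji}(s)=\gamma_{ij}(-s)$ and
\[
\int\big(\tfrac12|\gamma_{ij}'|^2+W(\gamma_{ij})\big)\,ds\le\sigma_{ij}+\eta' .
\]
Consider the edge of the cube $[0,L]^{k+1}$ on which $s_i=0$, $s_j$ varies and all other coordinates equal $L$. On it set $\Gamma=\gamma_{ij}(-s_j)$. These definitions agree at shared vertices, so $\Gamma$ extends to a Lipschitz map of the cube into $\{|z|\le R\}$. Put
\[
u_\delta(x)=\Theta_\delta\big(\Gamma(s_0,\dots,s_k)\big),\qquad s_i=\min\{\dist(x,E_i)/\delta,\,L\}.
\]
This field is $G$-invariant, and $\cL_\delta(u_\delta)=O(1/\delta)$.

By transversality, the points within $L\delta$ of three cells fill a volume $O(\delta^2)$, so they contribute $O(\delta)$ to $\int\cL_\delta$. Elsewhere $u_\delta$ is either a vacuum value or the profile $\Theta_\delta\circ\gamma_{ij}$ in a normal tube over $\Sigma_{ij}$. The tubes contribute at most $\sum(\sigma_{ij}+\eta')|\Sigma_{ij}|+o(1)$. Letting $\eta'\to0$ slowly with $\delta$, and using (\ref{liminf}), we obtain the required family.

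\subsection{Saddle points}

Among $G$-invariant fields with $D(u)\le\eta$, we minimize
\begin{equation}
\cR_\delta[u]=\max_{|t|\le\tau}\cA_\delta(u,t)+|\cM(u)|^2 . \label{minmax}
\end{equation}

\paragraph{A minimizer exists:} Fix a small $\delta$. We have $I_\delta\le\cR_\delta$ and $\int h(u)\le C$. Thus $\cR_\delta$ is bounded below, and $\int\cL_\delta$ is bounded along a minimizing sequence. Since $|z-a_0^\delta|^2\le C(W_\delta+h)$, the sequence is bounded in $a_0^\delta+H^1$. Pass to a subsequence that converges weakly and almost everywhere. The limit satisfies $D\le\eta$ by Fatou's lemma, and $\cM$ converges.

For fixed $t$, the contribution of a ball $B_\rho$ to (\ref{Adelta}) is lower semicontinuous. The contribution of its exterior is nonnegative by (\ref{tail}). Letting $\rho\to\infty$ shows that each $\cA_\delta(\cdot,t)$ is lower semicontinuous along the sequence, and hence so is their maximum. We call the resulting minimizer $u_\delta$.

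\paragraph{It approaches the cluster:} The trial family and Lemma~\ref{profile} give
\begin{equation}
\limsup\cR_\delta[u_\delta]\le\max_{|t|\le\tau}\cA_0=\cS_* . \label{upper}
\end{equation}
So any sequence $\delta\to0$ has a subsequence along which $u_\delta$ converges locally to a $G$-invariant partition $\bF$, with $\dist(\bF,\bE)\le\eta$. Apply (\ref{liminf}) to $u_\delta\circ\Phi_t^{-1}$ in $B_\rho$, use (\ref{tail}) outside, and let $\rho\to\infty$. This gives $\liminf\cA_\delta(u_\delta,t)\ge\cS(\Phi_t\bF)$ for each $t$. Thus $\bF$ satisfies (\ref{rigideq}), and $\bF=\bE$ by Lemma~\ref{rigid}.

Next, (\ref{tail}) and (\ref{upper}) give
\[
\cS_*+o(1)\ge I_\delta[u_\delta;B_{\rho_0}]+\frac12\int_{|x|>\rho_0}\cL_\delta(u_\delta).
\]
By (\ref{liminf}), the first term on the right is at least $\cS_*-o(1)$. Therefore the second term tends to zero, and $\int\cL_\delta(u_\delta)\to P(\bE)$. With (\ref{tailmass}) we also get $D(u_\delta)\to0$.

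The constraint $D\le\eta$ is thus inactive for small $\delta$. By Lemma~\ref{profile}, $\cA_\delta(u_\delta,\cdot)$ has a negative definite Hessian for $|t|\le\tau$, and a unique maximum point $t_\delta\to0$. We set
\[
\Phi=\Phi_{t_\delta},\qquad U=u_\delta\circ\Phi^{-1},\qquad\hat\cM(U)=\cM(U\circ\Phi).
\]

\paragraph{It solves the field equation:} The constraint $|u|\le R$ does not restrict variations either. Since $V_\delta$ increases radially at $|z|=R$, we may redefine it smoothly outside this ball so that radial projection onto the ball does not increase it. The projection then does not increase (\ref{Adelta}), and it leaves $D$ and $\cM$ unchanged.

Hence, for every bounded $G$-invariant $w\in H^1$, the function $s\mapsto\cR_\delta[(U+sw)\circ\Phi]$ has a local minimum at $s=0$. The maximum over $t$ is interior, unique and nondegenerate, so this function is $C^2$ by the implicit function theorem. Its first derivative gives
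\begin{equation}
I_\delta'(U)[w]+2\hat\cM(U)\cdot\hat\cM'(U)[w]=0 . \label{EL}
\end{equation}
Averaging over $G$ extends this to all $w$.

Eq.~(\ref{EL}) is a semilinear elliptic system with smooth coefficients, so the bounded solution $U$ is smooth with bounded derivatives. Outside a ball it is the rescaled field equation. Since $U-a_0^\delta\in H^1$ and $V_\delta''(a_0^\delta)>0$, the function $|U-a_0^\delta|^2$ tends to zero and its Laplacian eventually exceeds a positive multiple of itself. By the maximum principle and elliptic estimates, $U-a_0^\delta$ and its derivatives decay exponentially.

Define two spaces of $G$-invariant fluctuations,
\[
\cN=\mathrm{span}\{(X_a\circ\Phi^{-1})\cdot\nabla U\},\qquad \cZ=\{Z\cdot\nabla U: Z\text{ a Killing field of }\R^{k-1}\}.
\]
The elements of $\cN$ are the $t$-derivatives of $u_\delta\circ\Phi_t^{-1}$ at $t_\delta$, so $I_\delta'(U)$ vanishes on $\cN$. It vanishes on $\cZ$ by Euclidean invariance.

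Each component of $\hat\cM$ has the form $\sum_i\int\varphi_ih_i(U)$ plus a constant, with smooth compactly supported weights $\varphi_i$. Its derivative along $Z\cdot\nabla U$ is $-\sum_i\int h_i(U)\,\mathrm{div}(\varphi_iZ)$. As $\delta\to0$, this converges to minus the derivative of $\cM$ at $\bE$. Consequently, for small $\delta$,
\begin{equation}
\hat\cM'(U):\cN\oplus\cZ\to\R^{\dim\mathcal K}\quad\text{is an isomorphism.} \label{iso}
\end{equation}
Testing (\ref{EL}) with $\cN\oplus\cZ$ gives $\hat\cM(U)=0$. Therefore $I_\delta'(U)=0$, and $\phi_\delta(x)=U(\delta x)$ solves (\ref{eom}).

Part (b) of the theorem now follows. We have $I_\delta[U]=\cA_\delta(u_\delta,t_\delta)\to\cS_*$, $D(U)\to0$ and $\int W_\delta(U)=O(\delta)$. On $E_i$ we also have the pointwise bound
\[
|U-a_i^\delta|^2\le C\Big(W_\delta(U)+\sum_{j\ge1}|h_j(U)-1_{E_j}|\Big).
\]

\paragraph{Its symmetry:} Let $H\supset G$ be the group of isometries that preserve $U$. For $g\in H$ we have $|gE_1\triangle E_1|\le2D(U)$. For small $\delta$ the set $gE_1$ therefore meets $E_1$, and $|g(0)|\le2\rho_0$. The circumcenter $o$ of the orbit of the origin is fixed by $H$, and $|o|\le2\rho_0$.

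The centroids of $h_1(U),\dots,h_k(U)$ over the ball of radius $3\rho_0$ about $o$ are also fixed by $H$. They lie in $\R^{k-1}$ and converge to the affinely independent points $c_i$. Hence $H$ fixes $\R^{k-1}$ pointwise, and $H=G$. This proves (a).

\subsection{Eigenvalues}

Up to rescaling, the quadratic form of the fluctuation operator is
\[
Q(w)=\int\big(\delta|\nabla w|^2+\delta^{-1}w\cdot V_\delta''(U)w\big).
\]
Its essential spectrum is positive. The number of negative eigenvalues is thus the largest dimension of a subspace of $H^1$ on which $Q$ is negative definite.

\paragraph{Symmetric modes:} Since $U$ is a critical point, the restriction of $Q$ to $\cN$ is the Hessian of $\cA_\delta(u_\delta,\cdot)$ at $t_\delta$. So $Q$ is negative definite on the $k$-dimensional space $\cN$. The space $\cZ$ lies in the kernel of $Q$.

Suppose that $Q$ were negative definite on a $(k+1)$-dimensional space of $G$-invariant functions. By density we may take these to be smooth and compactly supported. The space contains some $w\neq0$ that is $Q$-orthogonal to $\cN$. By (\ref{iso}), we can add an element of $\cN\oplus\cZ$ to $w$ and obtain $w'$ with $\hat\cM'(U)[w']=0$. The term $|\hat\cM|^2$ then contributes nothing at second order, and
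\begin{equation}
\frac{d^2}{ds^2}\cR_\delta[(U+sw')\circ\Phi]\Big|_{s=0}=\max_{y\in\cN}Q(w'+y)=Q(w)<0 .
\end{equation}
This contradicts the minimality of $u_\delta$. There are therefore exactly $k$ negative modes among the $G$-invariant functions. For $k=d+1$ this proves (c).

\paragraph{Non-symmetric modes:} Let $m=d-k+1\ge1$, and let $y$ be a Cartesian coordinate of $x_\perp$. Euclidean motions provide the $k$ zero modes
\begin{equation}
\partial_yU,\qquad (x_\alpha\partial_y-y\,\partial_\alpha)U\quad(\alpha=1,\dots,k-1). \label{zero}
\end{equation}
They are linearly independent by (a).

First let $m\ge2$, and expand in spherical harmonics of $x_\perp$. A mode of degree $\ell$ with profile $f(x_\parallel,|x_\perp|)$ has, up to a positive factor, the quadratic form
\begin{equation}
Q_\ell(f)=Q(f)+\delta\,\ell(\ell+m-2)\int\frac{|f|^2}{|x_\perp|^2}. \label{ell}
\end{equation}
The modes (\ref{zero}) have $\ell=1$. Suppose that $Q_1(f)\le0$ for some $f$ outside the span of their profiles. Since those profiles lie in the kernel of $Q_1$, we would have $Q_1\le0$ on a space of dimension $k+1$. By (\ref{ell}), $Q$ would be negative definite on that space of $G$-invariant functions, which we have excluded. So $Q_1\ge0$, and its kernel is spanned by the $k$ profiles. For $\ell\ge2$ we have $Q_\ell(f)>Q_1(f)\ge0$ for all $f\neq0$. There are $m$ harmonics of degree one, which gives $km$ zero modes.

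For $m=1$, the non-symmetric modes are those odd in $y$. We use a nodal argument of the kind employed in \cite{CDX}. Suppose that $Q(w)\le0$ for an odd $w$ outside the span of (\ref{zero}). Then $Q\le0$ on a $(k+1)$-dimensional space of odd functions. Multiplication by $\mathrm{sign}(y)$ preserves $Q$ and turns it into a space of even functions that vanish at $y=0$. This space contains some $f\neq0$ that is $Q$-orthogonal to $\cN$.

On the even functions that are $Q$-orthogonal to $\cN$ we know that $Q\ge0$. Hence $f$ is in the kernel of $Q$ and solves the linearized equation. Both $f$ and $\partial_yf$ vanish at $y=0$, so $f=0$ by unique continuation \cite{Aronszajn}. This contradiction completes the proof of (c).

Finally, take any family of solutions $\phi_\delta(x)=u_\delta(\delta x)$ with $|u_\delta|\le R$ that satisfies (b). Each $h_j$ is constant near every vacuum, so $|h_j(z)-h_j(a_i^\delta)|\le C|z-a_i^\delta|^2$. Thus (b) gives $D(u_\delta)\to0$, and then $\int\cL_\delta(u_\delta)\to P(\bE)$. Lemma~\ref{profile} uses no symmetry. It shows that the second variation is negative definite on the $k$ functions $X_a\cdot\nabla u_\delta$. This finishes the proof of the theorem. The solutions in $d=4$ are listed in Table~\ref{list}.

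\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$k$ & thin wall limit & symmetry & negative modes & (T2) is known for\\
\hline
1 & sphere & $O(4)$ & 1 & any tension\\
2 & barnacle & $O(3)$ & 2 & all tensions obeying (T1) \cite{Lawlor}\\
3 & triple bubble & $O(2)$ & 3 & equal tensions \cite{MN}\\
4 & quadruple bubble & $\mathbb Z_2$ & 4 & equal tensions \cite{MN}\\
5 & quintuple bubble & none & 5 & equal tensions \cite{Sull,LG}\\
\hline
\end{tabular}
\caption{The exact solutions in four dimensions. The first row is the ordinary bounce.}
\label{list}
\end{table}

\section{Discussion}
\label{disc}

For three vacua, the theorem replaces ``two or more negative modes within a thin wall ansatz'' by exactly two negative modes of the full fluctuation operator about a smooth solution. This is the smallest count that the symmetry allows. In any potential, a decaying $O(3)$-symmetric solution that is not spherical has two independent zero modes of the form (\ref{zero}), and (\ref{ell}) turns them into two negative directions. It also shows that the single-field bound of three negative modes \cite{CDX} does not extend to two coupled fields.

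Barnacles are therefore not ordinary tunneling instantons, in agreement with \cite{BCLL}. They do have the mode count on which their interpretation as wall decay rests \cite{Czech}. Their action is also smaller, for small $\delta$, than that of their constituents nucleated separately. To see this, note that for $k\ge2$ condition (T2) makes $\cS_*$ strictly smaller than the thin wall action of disjoint balls of volumes $|E_i|$. The action of each ball is at most that of the critical sphere.

The proof never examines the interior of a junction. It does not use the planar triple junction solutions of \cite{AG,SS}, and it does not need the wall profiles to be unique or nondegenerate. In particular, the count does not depend on the sign of the junction tension introduced in \cite{BCLL}.

The solutions are not the result of tuning. The theorem applies to every sequence $V_\delta\to W$. Arguing by contradiction, it therefore gives solutions for all potentials in a $C^2$-neighborhood of $W$, provided the ratios of the vacuum energy differences stay in a fixed compact range and the chosen vacua stay below $a_0$. A renormalizable example with $N+1$ fields is
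\[
V_\delta=\Big(\sum_{i=0}^N\phi_i-1\Big)^2+\sum_{i=0}^N\phi_i^2(\phi_i-1)^2-\delta\sum_{i=1}^N\epsilon_i\phi_i+\text{const},\qquad\epsilon_i>0 .
\]
At $\delta=0$ the vacua are the unit coordinate vectors, and permutation symmetry makes all the tensions equal. For small $\delta$ and $d=4$, this theory has at least $\binom Nk$ inequivalent solutions with exactly $k$ negative modes, for each $k$ in Table~\ref{list}.

Several questions remain open. Gravity is not included. The threshold on $\delta$ comes from compactness, so it is not explicit, and we do not control it as the triangle of tensions degenerates. We do not show that the solutions are unique, and we do not exclude $G$-invariant zero modes beyond those due to Euclidean motions. For $k\ge3$ and general unequal tensions, the theorem is conditional on (T2).

\end{document}
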